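\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Qpos}{\mathbb{Q}_{\geq 0}}
\newcommand{\Off}{\mathbb{O}}
\newcommand{\true}{\mathsf{t}}
\newcommand{\false}{\mathsf{f}}
\newcommand{\MTLd}{\textup{MTL}$^{\downarrow}$}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\since}{\mathbin{\mathsf{S}}}
\newcommand{\nx}{{\bigcirc}}
\newcommand{\pv}{{\bullet}}
\newcommand{\ev}{\lozenge}
\newcommand{\al}{\square}
\newcommand{\on}{\blacklozenge}
\newcommand{\frz}[2]{{\downarrow^{#1}}#2.\,}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\Win}{\mathit{Win}}
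\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\fold}{\mathit{fold}}
\newcommand{\word}{\mathit{word}}
\newcommand{\B}{\mathcal{B}}

\title{Earliest Verdicts over Out-of-order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Basin, Klaedtke, and Z\u{a}linescu monitor the real-time logic MTL with
freeze quantifiers over streams whose messages can be late, reordered, or
lost. Their monitor reports the verdicts that a three-valued evaluation of
the formula detects. We strengthen this guarantee to full completeness: a
verdict is reported as soon as all behaviors consistent with the received
messages agree on it. For a fragment that contains all bounded MTL formulas,
including punctual ones, and LTL with past, our monitor handles the $N$th
message in worst-case time $O(\log N)$ plus constant time per verdict. This
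is optimal for linear tests on timestamps. For a larger fragment, which also
contains MITL and admits data values, the time is polynomial, and the exponent
is optimal up to a constant factor under the Strong Exponential Time
Hypothesis. Dropping either condition that defines this fragment yields a
fixed formula without any sound and complete monitor.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A monitor for a distributed system learns about the system's actions from
messages. Since messages overtake each other or disappear, the monitor's
knowledge is a trace with gaps. Ideally, the monitor reports a violation or
a satisfaction of the specification at the first moment at which all ways of
filling the gaps agree on it. Such a monitor is called \emph{complete}. No
sound monitor can report anything earlier.

Basin, Klaedtke, and Z\u{a}linescu~\cite{BKZ} formalized this setting for
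\MTLd{}, metric temporal logic with freeze quantifiers. Their main
theorem~\cite[Theorem~5.4]{BKZ} provides a sound monitor with a weaker
guarantee, \emph{observational completeness}. That monitor reports the verdicts
obtained by evaluating the formula, connective by connective, in Kleene's
three-valued logic. This evaluation ignores that different subformulas depend
on the same missing events, so a certain violation may be reported late or
never. The reason for the weaker guarantee is that complete monitoring is at
least as hard as satisfiability. Basin et al.\ also observe that the
automata-based complete monitors for ordered streams do not readily extend to
out-of-order delivery~\cite[Remark~3.13]{BKZ}. Later work obtains exact
verdicts under partial information for the nonpunctual logic
MITL~\cite{GKLZ,CGLTZ}. It covers neither punctual constraints nor data values,
and we know of no bound on its time per message.

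In this paper, we show that completeness is attainable for large parts of
\MTLd{}, and we determine its cost for a fixed formula as a function of the
stream. For propositional formulas, the cost is governed by what occurs in the
scope of unbounded temporal connectives. If only untimed connectives occur
there, logarithmic time per message suffices. If nonpunctual time constraints
occur there, polynomial time suffices, but the exponent grows with the formula.
If punctual constraints occur there, a complete monitor need not exist. Data
values can be added to the second case, provided that every variable that is
carried through time is frozen at the time point under evaluation.

The logarithmic monitor rests on two observations. First, when a bounded
stretch of time is cut into unit intervals that are laid on top of each other,
the existence of a suitable filling of the gaps becomes a regular property of a
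finite word. The idea of stacking intervals is due to Ouaknine, Rabinovich, and
Worrell~\cite{ORW}. Second, all relevant stretches can be arranged in a single
word that each message changes in only constantly many letters. The verdicts
that are new after a message are then the answers to one fixed regular query.

Our contributions are thus the two complete monitors and three kinds of lower
bounds that delimit them. All are collected in Theorem~\ref{thm:main}. The
results are theoretical: the constants that depend on the formula are large,
and we have not implemented the monitors.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:complete} defines
the problem and states the main theorem. Sections~\ref{sec:prop}
and~\ref{sec:data} present the monitors and prove them correct.
Section~\ref{sec:lower} contains the lower bounds. Section~\ref{sec:related}
reviews related work, and Section~\ref{sec:concl} concludes.

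\section{Preliminaries}
\label{sec:prelim}

We use the logic of~\cite{BKZ} with its standard two-valued semantics.

\subsubsection*{Timed Words.}

Fix finite sets $P$ of predicate symbols and $R$ of registers, and the data
domain $D=\Nat$. A \emph{letter} is a pair $(\sigma,\rho)$, where $\sigma$
interprets each $p\in P$ by a relation over $D$ of the right arity and
$\rho:R\to D$. A \emph{timed word} is an infinite sequence
$(\tau_0,a_0)(\tau_1,a_1)\dots$ of letters $a_i$ with strictly increasing,
unbounded timestamps $\tau_i\in\Qpos$.

\subsubsection*{Metric Temporal Logic.}

Intervals are nonempty convex subsets of $\Qpos$ with rational or infinite
endpoints. The formulas of \MTLd{} are
\[
\phi::=\true\mid p(\bar x)\mid\frz{r}{x}\phi\mid\neg\phi\mid\phi\vee\phi
\mid\nx_I\phi\mid\pv_I\phi\mid\phi\until_I\phi\mid\phi\since_I\phi .
\]
At position $i$ with letter $(\sigma_i,\rho_i)$, an atom is evaluated in
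$\sigma_i$, and $\frz{r}{x}\alpha$ evaluates $\alpha$ with $x$ bound to
$\rho_i(r)$. The formula $\nx_I\alpha$ holds at $i$ if $\tau_{i+1}-\tau_i\in I$
and $\alpha$ holds at $i+1$. The formula $\alpha\until_I\beta$ holds at $i$ if
for some $j\geq i$ with $\tau_j-\tau_i\in I$, $\beta$ holds at $j$ and $\alpha$
holds at all $k$ with $i\leq k<j$. The past connectives $\pv_I$ and $\since_I$
are the mirror images, and $\pv_I\alpha$ is false at position~$0$. We write
$\ev_I\alpha$ for $\true\until_I\alpha$, $\on_I\alpha$ for
$\true\since_I\alpha$, and $\al_I\alpha$ for $\neg\ev_I\neg\alpha$. The
interval $[0,\infty)$ is omitted. Monitored formulas are closed. \emph{MTL
formulas} have only nullary predicate symbols and no quantifiers, and for them
we identify letters with subsets of $P$.

A temporal connective is \emph{bounded} or \emph{unbounded} as its interval is.
It is \emph{untimed} if its interval is $[0,\infty)$, and \emph{metric}
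otherwise. It is \emph{punctual} if it is $\until_{[d,d]}$ or $\since_{[d,d]}$
with $d>0$.

\section{Metric Temporal Logic for Complete Monitoring}
\label{sec:complete}

\subsection{Observations}

An \emph{observation} $w$ consists of a finite set of \emph{time points} in
$\Qpos$, each with a \emph{partial letter}, and a status for each maximal
interval of $\Qpos$ without time points. Such an interval is either a
\emph{gap} or \emph{closed}, and the unbounded one is always a gap. A partial
letter specifies some of the relations and register values. We assume that the
specified relations are finite and listed explicitly.

The initial observation has no time points. A \emph{message} applies one of the
three transformations of~\cite[Definition~3.1]{BKZ}.
\begin{itemize}
\item[(T1)] An element of a gap becomes a time point with the empty partial
  letter. The remaining pieces of the gap are gaps.
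\item[(T2)] A bounded gap becomes closed.
\item[(T3)] The partial letter of a time point is extended.
\end{itemize}
A timed word is a \emph{completion} of $w$ if each time point of $w$ is the
timestamp of a position whose letter extends the partial letter, and all other
timestamps lie in gaps.\footnote{The definition in~\cite{BKZ} does not spell
out that every time point must occur in the timed word. Its proofs use this,
and completeness would be vacuous without it.} Every observation has a
completion, and a message can only shrink the set of completions.

\subsection{Monitoring Correctness Requirements}

Let $\tau$ be a time point of $w$ and $b\in\{\true,\false\}$. We say that $b$ is
\emph{possible} at $\tau$ if $\phi$ has the value $b$ at time $\tau$ in some
completion of $w$. The \emph{verdict} $(\tau,b)$ is \emph{determined} if
$\neg b$ is not possible at $\tau$. A determined verdict stays determined under
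further messages.

\begin{definition}[{\cite[Definition~3.11]{BKZ}}]
A \emph{monitor} for $\phi$ is an algorithm that outputs finitely many verdicts
after each message. It is \emph{sound} if it outputs only verdicts that are
determined by the current observation. It is \emph{complete} if, after each
message, it has output all verdicts that are determined by the current
observation.
\end{definition}

Completeness implies observational completeness~\cite[Theorem~3.12]{BKZ}. The
converse fails even for simple formulas.

\begin{example}
Let $\phi=\ev_{[0,3]}a\wedge\al_{[1,5]}\neg a$. Suppose that $a$ is false at
the time points $0$ and $1$, and that $(0,1)$ is closed. The first conjunct can
now only be met by an event that violates the second, so $(0,\false)$ is
determined. In the three-valued semantics of~\cite{BKZ}, both conjuncts are
unknown. If all information about the period $(1,6)$ is lost, they remain
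unknown forever.
\end{example}

\subsection{Fragments and Main Result}

A variable \emph{travels} if a temporal connective lies between its quantifier
and one of its occurrences.

\begin{definition}
An MTL formula is \emph{shallow} if all temporal connectives in the scope of an
unbounded connective are untimed. An \MTLd{} formula is \emph{tame} if
\begin{itemize}
\item[(C1)] no punctual connective is in the scope of an unbounded connective,
  and
\item[(C2)] no traveling variable is quantified in the scope of a temporal
  connective.
\end{itemize}
\end{definition}

All MTL formulas with only bounded connectives are shallow, and so are all
formulas of LTL with past. All shallow formulas and all formulas of MITL with
past are tame. So is
$\frz{\mathit{tid}}{x}(\mathit{trans}(x)\to\ev_{[0,3]}\mathit{report}(x))$.
A monitor gives a verdict for each time point, so the violations of an
invariant can be monitored without putting $\al$ in front of it.

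We multiply all endpoints and timestamps by a common denominator of the
formula's endpoints, which makes the endpoints integers. Let $\mu$ be the number
of metric connectives that are unbounded or in the scope of an unbounded
connective, and let $c\geq1$ be an integer bound on their finite endpoints. The
constant factors in our bounds depend on the formula, whereas the constant in
the exponent below is absolute. In part~(a), a timestamp occupies one memory
word, and addition, subtraction, comparison, and taking the integer part have
unit cost.

\begin{theorem}
\label{thm:main}
\begin{itemize}
\item[(a)] Every shallow formula has a sound and complete monitor that
  processes the $N$th message in worst-case time $O(\log N+V)$, where $V$ is the
  number of verdicts output for this message. It uses $O(N)$ memory words. For
  monitors that inspect timestamps by linear tests, $\Omega(\log N)$ time per
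  message is necessary for some shallow formula, even amortized.
\item[(b)] Every tame formula has a sound and complete monitor that processes a
  message in time $n^{O(1+c\mu+|R|)}$, where $n$ is the bit length of the stream
  so far. Under the Strong Exponential Time Hypothesis, the exponent must grow
  linearly with $c\mu$ and with $|R|$.
\item[(c)] There is a formula that violates only \textup{(C1)}, and one that
  violates only \textup{(C2)}, such that neither has a sound and complete
  monitor.
\end{itemize}
The monitors in \textup{(a)} and \textup{(b)} are computable from the formula.
\end{theorem}

The upper bounds are Theorems~\ref{thm:shallow} and~\ref{thm:tame}. The lower
bounds are Theorems~\ref{thm:log}, \ref{thm:seth}, and~\ref{thm:undec}.

\section{Monitoring in the Propositional Setting}
\label{sec:prop}

We first express the possibility of a truth value by finite automata. We do
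this for any tame MTL formula $\phi$, since Section~\ref{sec:data} needs this
generality. We then build the monitor for shallow formulas.

Also with a view to Section~\ref{sec:data}, we generalize partial letters. Each
time point carries a nonempty set $A\subseteq2^P$ of \emph{admissible} letters,
and a fixed nonempty set $A_0\subseteq 2^P$ contains the letters that are
admissible in gaps. For an ordinary observation, $A$ is the set of total
extensions of the partial letter and $A_0=2^P$.

\subsection{Reduction to Finite Automata}

\subsubsection{Normal Form}

For an interval $I$, let $I^-$ be the set of numbers in $\Qpos$ that lie below
all of $I$, and let $I^+=\Qpos\setminus I^-$. We read $\ev_\emptyset\alpha$ as
false and $\ev_{\{0\}}\alpha$ as $\alpha$. The following standard equivalences
hold, as do their mirror images.
\begin{align}
\alpha\until_I\beta&\equiv\ev_I\beta\wedge(\alpha\until_{I^+}\beta)
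\label{eq:one}\\
\alpha\until_I\beta&\equiv\al_{I^-}\big(\alpha\wedge\nx(\alpha\until\beta)\big)
&&\text{if $I$ is unbounded and $0\notin I$}
\label{eq:two}\\
\nx_I\alpha&\equiv\nx\alpha\wedge\ev_{(I^-\cup I)\setminus\{0\}}\true
\wedge\neg\ev_{I^-\setminus\{0\}}\true
\label{eq:three}
\end{align}
For \eqref{eq:one}, consider the first position that satisfies $\beta$ and has
a distance in $I^+$. For \eqref{eq:two}, consider the last position with a
distance in $I^-$. For \eqref{eq:three}, note that the next position is the
closest later one. If $I$ is unbounded, the middle conjunct of \eqref{eq:three}
is redundant and we omit it.

\begin{lemma}
\label{lem:normal}
One can compute a subformula-closed set $\Psi\supseteq P$ and a formula
$\vartheta\equiv\phi$ that is built from members of $\Psi$ by Boolean and
bounded connectives, with the following property. At most $2\mu$ members of
$\Psi$ have a metric connective at the root, and each is of the form
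$\ev_I\chi$ or $\on_I\chi$, where $I\subseteq[0,c]$ has length at least~$1$. If
$\phi$ is shallow, $\Psi$ has no such member.
\end{lemma}
\begin{proof}
The maximal subformulas of $\phi$ with an unbounded root contain no punctual
connective, by (C1). Rewrite each of their metric connectives by
\eqref{eq:one}--\eqref{eq:three}. Each yields at most two metric formulas. Their
intervals are bounded, are not singletons, and have integer endpoints. Let
$\Psi$ consist of $P$ and all subformulas of the results.

If $\phi$ is shallow, first rewrite its unbounded metric connectives by
\eqref{eq:two} and \eqref{eq:three}. Their operands contain only untimed
connectives. Afterwards, the maximal subformulas with an unbounded root contain
no metric connective.
\end{proof}

Let $h$ be $1$ plus the sum of the right endpoints of the connectives that
build $\vartheta$ from $\Psi$. By induction on $\vartheta$, its value at time
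$\tau$ can be computed from the values of the members of $\Psi$ at the positions
in $[\tau-h,\tau+h]$. It is obtained by evaluating $\vartheta$ on any finite
factor that contains these positions, with $\nx_I$ false at the last position
and $\pv_I$ false at the first.

\subsubsection{Interfaces}

A \emph{labeling} of a timed word assigns to each position a subset of $\Psi$
whose intersection with $P$ is the position's letter. It is \emph{correct} if it
assigns exactly the true formulas. By induction on formulas, correctness is
equivalent to two conditions.
\begin{itemize}
\item[(L)] Each member of $\Psi$ that is $\true$ or has a Boolean or untimed
  root is labeled as the semantics of its root prescribes, given the labels of
  its operands.
\item[(M)] The same holds for each $\ev_I\chi$ and $\on_I\chi$ in $\Psi$ with a
  metric root.
\end{itemize}
Condition (L) is a formula of LTL with past over the sequence of labels. The
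models of any such formula are recognized by a computable B\"uchi
automaton~\cite{LPZ,VW}. Let $\B$ be one for (L).

For an integer $m$, \emph{cell} $m$ is the interval $[m,m+1)$. A time in it is
$m+y$ for an \emph{offset} $y\in\Off=\mathbb{Q}\cap[0,1)$. We treat negative
times as closed. A \emph{content} is a finite set of offsets, each with a label.
Let $X$ be the set of the operands $\chi$ in (M). The \emph{outline} of a
content lists, for each $\chi\in X$, the first and the last offset whose label
contains $\chi$, if there are any.

An \emph{interface} is a tuple $s=(q,o_{-c},\dots,o_c)$ of a state of $\B$ and
$2c+1$ outlines. It is \emph{initial} if $q$ is initial and the $o_j$ with $j<0$
list nothing. An interface is given by one of finitely many \emph{shapes} and at
most
\[
\kappa=2|X|(2c+1)=O(c\mu)
\]
offsets. There is a \emph{step} from $s$ to $s'=(q',o'_{-c},\dots,o'_c)$ over a
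content $x$ if the following hold.
\begin{itemize}
\item[(S1)] $o_0$ is the outline of $x$, and $o'_j=o_{j+1}$ for $-c\leq j<c$.
\item[(S2)] $\B$ has a path from $q$ to $q'$ that reads the labels of $x$ in
  order.
\item[(S3)] A metric formula $\ev_I\chi\in\Psi$ is in the label of an offset $y$
  of $x$ iff $j+z-y\in I$ for some $j$ and some offset $z$ that $o_j$ lists for
  $\chi$. The same holds for $\on_I\chi$ with $y-j-z\in I$.
\end{itemize}
The step is \emph{good} if the path in (S2) can be chosen so that one of its
transitions enters an accepting state. A \emph{run} over contents
$x_{-h},x_{-h+1},\dots$ is a sequence of interfaces $s_{-h},s_{-h+1},\dots$ such
that $s_{-h}$ is initial and there is a step from $s_m$ to $s_{m+1}$ over $x_m$,
for all $m$. It is \emph{accepting} if infinitely many of these steps are good.

\begin{lemma}
\label{lem:run}
Let $x_{-h},x_{-h+1},\dots$ be contents, with $x_m$ empty for $m<0$. Placing
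each $x_m$ in cell $m$ gives a correctly labeled timed word iff there is an
accepting run over these contents.
\end{lemma}
\begin{proof}
Condition (S1) and the condition on initial interfaces say precisely that the
component $o_j$ of $s_m$ is the outline of cell $m+j$, for all $m$ and $j$.

Given this, (S3) is equivalent to (M). Indeed, for a time $t$ in cell $m$, the
intervals $t+I$ and $t-I$ lie in the cells $m-c,\dots,m+c$. Suppose that one of
them contains a position labeled $\chi$ in some cell, but neither the first nor
the last such position of that cell. Then these two positions lie on opposite
sides of an interval of length at least~$1$. This is impossible within one cell.

Finally, (S2) with infinitely many good steps says that the sequence of labels
is infinite and accepted by $\B$. The timestamps are then unbounded because each
content is finite.
\end{proof}

A content is \emph{compatible} with cell $m$ of $w$ if it has a position at each
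time point of the cell, its other positions lie in gaps, and all its letters are
admissible. We define the following relations.
\begin{itemize}
\item $\Step_m(s,s')$ holds if there is a step from $s$ to $s'$ over a content
  compatible with cell $m$.
\item $\Win^b_m(s,y,s')$ holds if there are steps that lead from $s$ to $s'$
  over contents compatible with the cells $m-h,\dots,m+h$, such that $\vartheta$
  evaluates to $b$ at time $m+y$ on these contents.
\end{itemize}
The cells $m-h,\dots,m+h$ form \emph{window} $m$. Let $\Pre_m$ be the set of
interfaces that are reached from an initial one by
$\Step_{-h},\dots,\Step_{m-1}$. Let $\Post_m$ be the set of interfaces that
start an infinite sequence of steps, infinitely many of them good, over contents
compatible with the cells $m,m+1,\dots$.

\begin{lemma}
\label{lem:cut}
The value $b$ is possible at a time point $m+y$ iff $\Win^b_m(s,y,s')$ holds for
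some $s\in\Pre_{m-h}$ and $s'\in\Post_{m+h+1}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:run}, the correctly labeled completions are the sequences of
compatible contents that have an accepting run. Cut such a run at the two ends
of window $m$, or conversely join three such pieces. The window contains
$[m+y-h,m+y+h]$, so $\vartheta$ evaluates on it to the value of $\phi$.
\end{proof}

\subsubsection{Folding}

We use weak monadic second-order logic (WMSO) over $(\Off,<)$, in which set
variables range over finite sets. For finite sets
$\bar Z=(Z_1,\dots,Z_k)$ of offsets, let $\word(\bar Z)$ list the membership
vectors in $\{0,1\}^k$ of the elements of $\{0\}\cup Z_1\cup\dots\cup Z_k$, in
increasing order. Single offsets are treated as singleton sets. The next lemma
is a classical variant of B\"uchi's theorem; cf.~\cite{Laeuchli}.

\begin{lemma}
\label{lem:wmso}
For every WMSO formula $\theta(\bar Z)$, one can compute a finite automaton that
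accepts $\word(\bar Z)$ iff $\theta(\bar Z)$ holds.
\end{lemma}
\begin{proof}
We use induction on $\theta$. Atomic formulas and Boolean connectives are
immediate. Consider $\exists Y\,\theta$. The order $\Off$ is dense, has the least
element $0$, and has no greatest element. Hence the words $\word(\bar Z,Y)$ are
exactly those obtained from $\word(\bar Z)$ by adding an arbitrary last bit to
each letter and inserting any number of letters $(0,\dots,0,1)$ after each
letter. A nondeterministic automaton guesses these changes.
\end{proof}

We describe window $m$ of $w$ by constantly many sets of offsets. For
$-h\leq j\leq h$, $A\subseteq2^P$, and $g\in\{0,1\}$, the set $Z_{j,A,g}$
contains the offsets $y$ such that $m+j+y$ is a time point with admissible
letters $A$ and \emph{flag} $g$. The flag is $1$ iff the interval directly after
the time point is a gap. The set $G_j$ is $\{0\}$ if the time $m+j$ lies in a
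gap, and is empty otherwise. Let $\fold_m(w)$ be the word of these sets. We call
its first letter the \emph{header}. Note that a gap is recorded only in one flag
and in headers, however many letters of other cells it spans in the folded word.

\begin{lemma}
\label{lem:definable}
For fixed shapes of $s$ and $s'$, the relations $\Step_m(s,s')$ and
$\Win_m^b(s,y,s')$ are defined by WMSO formulas in the sets $Z_{j,A,g}$ and
$G_j$, the offsets of $s$ and $s'$, and $y$. The formulas do not depend on $m$
or $w$. The same holds for good steps.
\end{lemma}
\begin{proof}
Represent the time $m+j+z$ by the pair $(j,z)$, where $j$ has constantly many
values. Since all endpoints are integers, for fixed $j$ and $j'$ a constraint
$(j'+z')-(j+z)\in I$ is a Boolean combination of $z<z'$ and $z=z'$. The time
$(j,z)$ lies in a gap iff it is not a time point and either the last earlier time
point in its cell has flag~$1$, or there is none and $0\in G_j$.

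Now quantify existentially over the following: for each cell and each label,
the set of offsets with that label; sets that encode the paths of $\B$; and the
offsets of the intermediate interfaces, with a disjunction over their shapes.
Compatibility, (S1)--(S3), goodness, and the semantics of $\vartheta$ are
first-order conditions on these objects.
\end{proof}

\subsection{Monitor State}
\label{subsec:state}

For the rest of this section, $\phi$ is shallow. Then $X=\emptyset$, and
interfaces are just states of $\B$.

Call an integer $m$, and also cell $m$, \emph{active} if
$|m-\lfloor\tau\rfloor|\leq h$ for some $\tau$ that is a time point or $0$. Let
$Z(w)$ be the concatenation of the \emph{blocks} $\fold_m(w)$ for all active $m$,
in increasing order, with the headers tagged. The letter for offset $y$ in block
$m$ has the \emph{key} $(m,y)$. Keys increase lexicographically along $Z(w)$. A
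time point occurs in $2h+1$ blocks, so $Z(w)$ has length $O(N)$ after $N$
messages.

The monitor keeps the time points, with their admissible letters and the status
of the adjacent intervals, in a balanced search tree. It keeps $Z(w)$ in the
following data structure, which is the unary case of a result of Niewerth and
Segoufin~\cite{NS}. We include the short proof.

\begin{lemma}
\label{lem:list}
Let $K$ be a regular language of words with exactly one marked letter. A word of
length $n$ with increasing keys can be stored in space $O(n)$ such that finding,
inserting, or replacing a letter by its key takes worst-case time $O(\log n)$.
The $V$ letters whose marking gives a word in $K$ can be listed in time $O(1+V)$.
\end{lemma}
\begin{proof}
Fix a deterministic automaton for $K$ and store the letters at the leaves of an
AVL tree. A node $u$ stores the transition function $\delta_u$ of its unmarked
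factor. For all states $p,q$, it also stores the set $S_u(p,q)$ of the leaves
whose marking makes the factor lead from $p$ to $q$. If $u$ has the children $v$
and $v'$, then
\[
S_u(p,q)=S_{v'}(\delta_v(p),q)\ \cup
\bigcup_{p':\,\delta_{v'}(p')=q}S_v(p,p'),
\]
and this union is disjoint by determinism. Represent a set by a null pointer, a
leaf, or a record that points to two disjoint nonempty sets. The data of $u$ are
then computed from those of its children in constant time and space. A set with
$V$ elements is listed in time $O(1+V)$. An update recomputes, bottom-up, the
$O(\log n)$ nodes whose subtrees change. The required letters form the disjoint
union of the root's sets from the initial state to the accepting states.
\end{proof}

\subsection{Main Procedure}

Lemma~\ref{lem:regular} below provides regular languages $K_\true$ and
$K_\false$. Marking the letter with key $(m,y)$ in $Z(w)$ gives a word in $K_b$
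iff $m+y$ is a time point and $(m+y,b)$ is determined. To list only the new
verdicts, the monitor stores words of pairs $(\mathit{old},\mathit{new})$, where
$\mathit{new}$ is a letter and $\mathit{old}$ is a letter or the empty word. Let
$\Delta_b$ consist of the marked words of pairs whose second projection is in
$K_b$ and whose first projection is not. A mark on a pair with an empty first
component disappears in the first projection. The language $\Delta_b$ is
regular, by closure under inverse homomorphisms and Boolean operations.

The monitor maintains one instance of Lemma~\ref{lem:list} for $\Delta_\true$
and one for $\Delta_\false$. Between messages, both hold $Z(w)$ with each letter
$a$ written as $(a,a)$. A message that changes $w$ to $w'$ is processed as
follows.
\begin{enumerate}
\item Update the search tree, and compute the insertions and replacements that
  turn $Z(w)$ into $Z(w')$.
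\item Enter each of them into both instances as a pair
  $(\mathit{old},\mathit{new})$.
\item For each $b$, output $(m+y,b)$ for each key $(m,y)$ that the instance for
  $\Delta_b$ lists.
\item Replace each pair entered in step~2 by $(\mathit{new},\mathit{new})$.
\end{enumerate}

\subsection{Correctness}

\begin{theorem}
\label{thm:shallow}
For a shallow formula, this monitor is sound and complete. It processes the
$N$th message in worst-case time $O(\log N+V)$ and uses $O(N)$ memory words.
\end{theorem}
\begin{proof}
After step~2, the two projections of the stored word are $Z(w)$ and $Z(w')$. By
Lemma~\ref{lem:regular}, step~3 outputs exactly the verdicts that are determined
by $w'$ but not by $w$. The initial observation determines no verdict, so the
monitor is sound and complete. By Lemma~\ref{lem:edits}, step~1 takes time
$O(\log N)$ and yields constantly many edits. The bounds now follow from
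Lemma~\ref{lem:list}.
\end{proof}

It remains to prove the two lemmas.

\begin{lemma}
\label{lem:regular}
For each $b$, one can compute a regular language $K_b$ such that, for every
observation $w$, marking the letter with key $(m,y)$ in $Z(w)$ gives a word in
$K_b$ iff $m+y$ is a time point and $(m+y,b)$ is determined.
\end{lemma}
\begin{proof}
The marked letter shows whether $m+y$ is a time point. Assume that it is. Then
$m-h,\dots,m+h$ are active, so their blocks are consecutive in $Z(w)$. By
closure under complement, it suffices to test the condition of
Lemma~\ref{lem:cut} for $\neg b$ with a nondeterministic automaton.

We first show that inactive cells can be skipped. For a cell inside a closed
interval, the step relation is the identity. For a cell inside a gap, it is
reachability in $\B$ over labels with letters in $A_0$. Both relations are
idempotent. Consider a maximal stretch of inactive cells. It is preceded by an
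active cell, and also followed by one if it is finite. Since $h\geq1$ and the
cells $-h,\dots,h$ are active, these neighbors are nonnegative and contain no
time point. They therefore have the same step relation as the cells of the
stretch.

A stretch before window $m$ can thus be absorbed into its left neighbor, and a
finite stretch after the window into its right neighbor. In both cases the
neighbor is outside the window. The infinite stretch lies in the unbounded gap.
At its left end, $\Post$ is the fixed set $Q_\infty$ of the states from which
$\B$ accepts some sequence of labels with letters in $A_0$.

The automaton guesses a state of $\B$ at each block boundary. It starts with an
initial state and ends with a state in $Q_\infty$. On each block outside the
$2h+1$ blocks centered at the marked one, it checks $\Step$ between the two
adjacent guesses. On the marked block, it checks $\Win^{\neg b}_m(s,y,s')$, where
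$s$ and $s'$ are the guesses at the two ends of these $2h+1$ blocks. These checks
are regular by Lemmas~\ref{lem:wmso} and~\ref{lem:definable}.
\end{proof}

\begin{lemma}
\label{lem:edits}
A message changes $Z(w)$ by $O(h)$ insertions and replacements of letters. They
can be computed in time $O(\log N)$.
\end{lemma}
\begin{proof}
A transformation (T1) or (T3) at time $\tau$ concerns only the blocks $m$ with
$|m-\lfloor\tau\rfloor|\leq h$. In each of them, it inserts or replaces the
letter at the offset of $\tau$. No other flag or header changes, because both
pieces of a split gap are gaps. If $m$ was inactive, its window contained no
time point, so the new block consists of a header and at most one more letter.
The header is found by $2h+1$ searches in the tree of time points.

Let (T2) close a gap with the endpoints $\tau<\tau'$. Each endpoint is a time
point or $0$. If $\tau$ is a time point, its flag changes in $2h+1$ blocks.
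Otherwise, only headers of active windows that meet the gap change. Such a window
$m$ satisfies $\lfloor\tau\rfloor-h\leq m\leq\lfloor\tau'\rfloor+h$. The time
that makes $m$ active is at most $\tau$ or at least $\tau'$. Hence $m$ is within
distance $h$ of $\lfloor\tau\rfloor$ or of $\lfloor\tau'\rfloor$, which leaves
$O(h)$ headers to recompute.
\end{proof}

\section{Monitoring with Data Values}
\label{sec:data}

We now treat all tame formulas. Two things are new: interfaces contain offsets,
so there are infinitely many of them, and letters contain data values.

\subsection{Interfaces with Offsets}

\begin{lemma}
\label{lem:poly}
Let $\phi$ be a tame MTL formula. Given an observation of bit length $n$ with
arbitrary sets of admissible letters, a time point $\tau$, and a value $b$, one
can decide in time $n^{O(1+\kappa)}$ whether $b$ is possible at $\tau$.
\end{lemma}
\begin{proof}
Let $C$ consist of $0$ and the offsets of all time points. Let $H$ be the group
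of the order automorphisms of $\Off$ that fix $C$ pointwise. It acts on
interfaces through their offsets. Two tuples of offsets with the same order type
relative to $C$ are mapped to each other by a piecewise linear member of $H$.
Hence there are $O(n^{\kappa})$ orbits of interfaces and $O(n^{2\kappa})$ orbits
of pairs of interfaces, and we represent them by shapes and order types.

Applying a member of $H$ to all offsets preserves steps, goodness,
compatibility, initial interfaces, and the value of $\vartheta$. So $\Step_m$,
$\Pre_m$, and $\Post_m$ are unions of orbits, as is $\Win^b_m(\cdot,y,\cdot)$ for
$y\in C$. By Lemmas~\ref{lem:wmso} and~\ref{lem:definable}, we can test whether
an orbit of pairs belongs to $\Step_m$ or to $\Win^b_m(\cdot,y,\cdot)$ by running
an automaton on a word of length $O(n)$. By enumerating these orbits, we compute
$\Pre_{m+1}$ from $\Pre_m$, and $\Post_m$ from $\Post_{m+1}$. We do this for the
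$O(n)$ active cells, defined as in Section~\ref{subsec:state}.

A finite maximal stretch of inactive cells can be exponentially long, but it
lies inside one gap or one closed interval. So all its cells have the same step
relation $S$, which is invariant under \emph{all} automorphisms of $\Off$. Such
relations are unions of constantly many orbits of pairs. Two of them are
composed in constant time by enumerating the orbits of triples. We compute the
required power of $S$ by repeated squaring, with $O(n)$ compositions.

Finally, consider the infinite stretch. Form the finite graph whose vertices are
the orbits of interfaces under all automorphisms, and whose edges and good edges
are induced by the steps and good steps over a cell inside a gap. By invariance,
each edge can be taken from every interface in its source orbit. So an interface
is in $\Post$ at the left end of the stretch iff its orbit can reach a cycle with
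a good edge.

We have now computed $\Pre_{m-h}$ and $\Post_{m+h+1}$ for
$m=\lfloor\tau\rfloor$. We test the condition of Lemma~\ref{lem:cut} on all
orbits of pairs.
\end{proof}

\subsection{Eliminating the Freeze Quantifiers}

\begin{theorem}
\label{thm:tame}
Every tame formula has a sound and complete monitor that processes a message in
time $n^{O(1+c\mu+|R|)}$, where $n$ is the bit length of the stream so far.
\end{theorem}
\begin{proof}
After each message, the monitor tests for each time point $\tau$ and each $b$
whether $b$ is possible at $\tau$. It outputs the determined verdicts that it has
not output before. It remains to implement the test.

Consider an occurrence of a variable that is bound by $\downarrow^r$. If no
temporal connective separates it from its quantifier, it denotes the value of $r$
at the position where the atom is evaluated. Otherwise, by (C2), the quantifier
is outside all temporal connectives, and the occurrence denotes the value of $r$
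at time $\tau$. So once the register values $\rho$ at time $\tau$ are fixed, the
truth of each atom depends only on the letter at which it is evaluated.

Replace each occurrence of an atom by a new proposition and delete the
quantifiers. This gives a tame MTL formula $\phi'$ with the same $c$ and $\mu$.
For a letter $a$, let $\pi_\rho(a)$ be the set of the new propositions whose
atoms are true. In a timed word with the register values $\rho$ at time $\tau$,
the value of $\phi$ at $\tau$ equals the value of $\phi'$ at $\tau$ in the image
of the word under $\pi_\rho$.

For $\rho$ extending the known register values at $\tau$, define an observation
$w_\rho$ with the same time points and gaps as $w$. The admissible letters of a
time point are the images under $\pi_\rho$ of the total extensions of its partial
letter. At $\tau$, we first add $\rho$ to the partial letter. The set $A_0$ is
the image of the set of all letters. The letters of a completion are chosen
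independently of each other. Hence $b$ is possible for $\phi$ in $w$ iff it is
possible for $\phi'$ in some $w_\rho$.

Permutations of $D$ that fix the values occurring in $w$ map completions to
completions and preserve the truth of $\phi$. It therefore suffices to let $\rho$
range over these values and $|R|$ further ones. Likewise, to compute a set of
admissible letters, it suffices to let the unknown registers range over the
values in $w$ and $\rho$ and $|R|$ further ones. For each choice, the atoms refer
to constantly many tuples, and we try all ways of including these tuples in the
unspecified relations. All $w_\rho$ are thus computed in time $n^{O(1+|R|)}$. We
apply Lemma~\ref{lem:poly} to each, using automata that are precomputed for the
finitely many possible sets $A_0$.
\end{proof}

\section{Lower Bounds}
\label{sec:lower}

\subsection{Logarithmic Time Is Necessary}

Call a deterministic monitor \emph{linear} if its control flow depends on the
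timestamps only through their integer parts and through tests of the sign of
affine functions of the timestamps with rational coefficients. The monitor of
Section~\ref{sec:prop} is linear. We use the convexity argument of Dobkin and
Lipton~\cite{DL}.

\begin{theorem}
\label{thm:log}
Every sound and complete linear monitor for $\ev_{[1,1]}q$ performs
$\Omega(N\log N)$ tests on some stream of $N$ messages that determines no verdict.
\end{theorem}
\begin{proof}
First create the time points $x_i=i/(2k+1)$ for $1\leq i\leq2k$. Then create $k$
distinct time points $y_1,\dots,y_k\in(1,2)$ and make $q$ true at them. This
takes $N=4k$ messages, and no gap is closed. Some verdict is determined iff
$y_j=1+x_i$ for some $i$ and $j$.

For a permutation $\pi$ of $\{1,\dots,k\}$, let $y^\pi_j$ be the midpoint of
$J_{\pi(j)}$, where $J_i=[1+x_{2i-1},1+x_{2i}]$. On the input $\bar y^\pi$, the
monitor outputs nothing. Suppose that its tests have the same outcomes for two
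permutations $\pi\neq\pi'$. Then they have these outcomes on all valid inputs on
the segment from $\bar y^\pi$ to $\bar y^{\pi'}$. Let $\bar z$ be the first point
of the segment at which some coordinate $j$ reaches an endpoint of $J_{\pi(j)}$.
It is rational, and its coordinates are distinct because the $J_i$ are disjoint.
So $\bar z$ is a valid input that determines a verdict, yet the monitor outputs
nothing on it. Hence there are $k!$ different sequences of outcomes, and one has
length at least $\log_3k!$.
\end{proof}

\subsection{The Exponent Must Grow}

The Strong Exponential Time Hypothesis (SETH)~\cite{IP} states that for every
$\delta>0$ there is a $q$ such that the satisfiability of $q$-CNF formulas with
$v$ variables cannot be decided in time $O(2^{(1-\delta)v})$. Our reductions
split the variables into groups and list the assignments of each group, as
in~\cite{Williams}. They show that each of the two features that separate tame
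from shallow formulas makes monitoring harder.

\begin{theorem}
\label{thm:seth}
Assume SETH, and let $k,l\geq1$ and $0<\varepsilon<1$.
\begin{itemize}
\item[(i)] There is a tame MTL formula $\al\beta$, with only bounded connectives
  in $\beta$ and with $\mu=6k+2$ and $c=2l$, for which no sound and complete
  monitor processes all streams of $n$ bits in total time $O(n^{kl-\varepsilon})$.
\item[(ii)] There is a tame formula with $k$ registers and a single, bounded
  temporal connective for which no sound and complete monitor processes all
  streams of $n$ bits in total time $O(n^{k-\varepsilon})$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $e=kl$ in (i) and $e=k$ in (ii). Take a $q$-CNF formula with $v$ variables
and distinct clauses $C_0,\dots,C_{M-1}$. Split the variables into $e$ groups of
size at most $\lceil v/e\rceil$, and let the numbers
$a<L=2^{\lceil v/e\rceil}$ encode the assignments to a group. We build an
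observation of bit length $L\cdot v^{O(1)}$ in which $\true$ is possible at time
$0$ iff the clauses are satisfiable. A monitor with total time
$O(n^{e-\varepsilon})$ would then decide satisfiability in time
$2^{(1-\varepsilon/e)v}v^{O(1)}$ for every $q$, contradicting SETH.

(i) Let $\beta$ be the conjunction of the following formulas, where $j$ ranges
over $1,\dots,k$.
\begin{align}
t_j&\to\al_{(0,1)}\neg t_j\wedge\ev_{(2l-1,2l]}t_j\wedge\al_{(2l-1,2l)}\neg t_j
\label{eq:token}\\
d&\to\al_{(0,1)}\textstyle\bigwedge_j\neg g_j
\label{eq:guard}\\
s&\to\ev_{[0,2l)}\textstyle\bigvee_j
\big(g_j\wedge\neg\ev_{(0,1]}t_j\wedge\nx_{(0,1]}\ev_{(0,1]}t_j\big)
\label{eq:clause}
\end{align}
Index the groups by the pairs $(j,u)$ with $0\leq u<l$. For $i<M$ and $u<l$, let
$\theta=2(il+u)$ and create the time points $\theta+a/L$ for $0\leq a\leq L$. At
such a time point, all $t_j$ are false, $s$ is true iff $u=a=0$, and $d$ is true
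iff $a=L$. Moreover, $g_j$ is true iff $a<L$ and the assignment $a$ to the group
$(j,u)$ satisfies $C_i$. The gaps are the intervals $(\theta+1,\theta+2)$, except
that the last one extends to infinity.

Suppose that $\al\beta$ holds at time $0$ in a completion. By \eqref{eq:token},
each occurrence of $t_j$ is followed by one exactly $2l$ later, and any two
occurrences are at least $1$ apart. So for fixed $j$ and $u$, all occurrences of
$t_j$ in the intervals $(\theta+1,\theta+2]$ have the same distance from
$\theta+1$, independently of $i$. This distance lies in $(a/L,(a+1)/L]$ for a
unique $a$, which we assign to the group $(j,u)$. If there is no occurrence, we
assign $0$.

Now apply \eqref{eq:clause} at time $2il$. Its witness satisfies some $g_j$, so
by \eqref{eq:guard} it is a time point $\theta+a/L$ with $a<L$. The next position
is at $\theta+(a+1)/L$. Hence $t_j$ occurs in
$(\theta+1+a/L,\ \theta+1+(a+1)/L]$. So $a$ is the assignment of the group
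$(j,u)$, and it satisfies $C_i$ since $g_j$ holds.

Conversely, let the numbers $a_{j,u}$ form a satisfying assignment. Make $t_j$
true exactly at the times $2(il+u)+1+(a_{j,u}+\frac12)/L$ for all $i\in\Nat$ and
$u<l$. These times lie in gaps. Add no other positions, and make $s$, $d$, and
all $g_j$ false at the added ones. Then \eqref{eq:token} and \eqref{eq:guard}
hold everywhere. At time $2il$, \eqref{eq:clause} is witnessed by the time point
$2(il+u)+a_{j,u}/L$ for a group $(j,u)$ that satisfies $C_i$.

(ii) Take the formula
$\frz{r_1}{x_1}\cdots\frz{r_k}{x_k}\al_{(0,1)}\bigvee_jp_j(x_j)$. Create the time
point $0$ with the empty partial letter. For each $i<M$, create a time point in
$(0,1)$ at which $p_j$ is the set of the assignments to group $j$ that satisfy
$C_i$. Close all bounded gaps. The formula can be true at time $0$ iff the
registers at time $0$ can be chosen so as to satisfy every clause.
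\end{proof}

\begin{remark}
Some hypothesis is needed here. For a tame MTL formula, the proof of
Lemma~\ref{lem:poly} gives a nondeterministic test whose exponent does not depend
on the formula: guess the interfaces at the boundaries of the active cells and
verify them. An unconditional proof that the exponent is unbounded would
therefore imply $\mathrm{P}\neq\mathrm{NP}$.
\end{remark}

\subsection{Formulas without Complete Monitors}

Basin et al.\ rule out a complete monitor that works for all formulas. We need
the stronger statement for two fixed formulas. The encodings follow the usual
pattern for punctual constraints~\cite{AH} and freeze quantifiers~\cite{DLN},
with the machine's input placed in the observation.

\begin{theorem}
\label{thm:undec}
There is no sound and complete monitor for a certain MTL formula $\al\beta$ with
only bounded connectives in $\beta$, nor for a certain \MTLd{} formula $\gamma$
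with only bounded connectives.
\end{theorem}
\begin{proof}
Fix a deterministic Turing machine with a one-way infinite tape and an
undecidable halting problem. We may assume that it never leaves the tape on the
left and keeps its configuration after halting. By adding a step counter, we may
also assume that it visits infinitely many squares when it does not halt. Let
$\Gamma$ consist of the tape symbols, including the blank $B$, the \emph{head
symbols} (pairs of a state and a tape symbol), and a wall $\#$. Let
$f:\Gamma^3\to\Gamma$ compute the next symbol of a square from the square and its
two neighbors. Walls stay walls, nothing else becomes a wall, and a head that
moves onto a wall disappears.

Let $u_1\dots u_\ell$, with $\ell\geq1$, be the initial configuration for an
input. For $n>\ell$, the \emph{$n$-run} is the infinite sequence with
\[
u_0\dots u_n=\#\,u_1\dots u_\ell\,B^{n-1-\ell}\,\#
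\qquad\text{and}\qquad
u_{i+n}=f(u_{i-1},u_i,u_{i+1})\quad\text{for }i\geq1 .
\]
It lists the configurations on $n-1$ squares as rows separated by walls. The
machine halts iff, for some $n$, every row of the $n$-run contains a head symbol.
It also halts iff some $n$-run contains a head symbol with a halting state.

We use the elements of $\Gamma$ and a symbol $e$ as propositions. Let
$\mathit{one}$ say that exactly one element of $\Gamma$ holds. Let
$\mathit{head}$ and $\mathit{halt}$ be the disjunctions of the head symbols and of
the halting head symbols. Write $\mathsf{N}$ for $\nx_{(0,1]}$. The observation
has the time points $i/(2\ell)$ for $0\leq i\leq\ell$. The $i$th one carries
exactly the symbol $u_i$, and $e$ holds only at the last. The only gap is
$(\frac12,\infty)$. We show for both formulas that $\true$ is possible at time $0$
iff the machine halts. A sound and complete monitor would then output
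$(0,\false)$ on this observation iff the machine does not halt, which is
impossible.

\emph{Punctual constraints.} Let $\beta$ be the conjunction of $\mathit{one}$ and
\begin{gather*}
\ev_{[1,1]}\true,\qquad
\on_{[1,2)}\true\to\on_{[1,1]}\true,\qquad
e\to\al_{(0,1/2)}B\wedge\ev_{[1/2,1/2]}\#,\qquad
\#\to\ev_{(0,1)}\mathit{head},\\
\textstyle\bigwedge_{a,a',a''\in\Gamma}
\big(a\wedge\mathsf{N}a'\wedge\mathsf{NN}a''\to
\mathsf{N}\ev_{[1,1]}f(a,a',a'')\big).
\end{gather*}
Suppose that $\al\beta$ holds at time $0$. The set of timestamps is closed under
adding $1$ and so contains $\Nat$. Hence $\on_{[1,2)}\true$ holds from time $1$
on, and each timestamp $\tau\geq1$ has the predecessor $\tau-1$. If there are $n$
positions in $[0,1)$, position $i+n$ is therefore exactly one time unit after
position $i$. The remaining conjuncts say that the word spells the $n$-run and
that every row has a head symbol. Conversely, given such an $n$-run, place the
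additional blanks of the first row in $(\frac12,1)$, repeat the offsets in every
cell, and let $e$ hold only at time $\frac12$. This completion satisfies
$\al\beta$.

\emph{Freeze quantifiers.} We use one register $r$ and a unary predicate symbol
$p$, both unspecified in the observation. Write $\mathsf{G}$ for $\al_{[0,1]}$.
Let $\gamma$ be the conjunction of $\mathsf{G}\,\mathit{one}$,
$\ev_{[0,1]}\mathit{halt}$, and
\begin{gather}
\mathsf{G}\big(e\to\mathsf{N}(B\until_{[0,1]}\#)\big)
\ \wedge\
\frz{r}{x}\mathsf{N}\big(\neg\#\until_{[0,1]}(\#\wedge p(x))\big),
\label{eq:row}\\
\mathsf{G}\,\frz{r}{x}\mathsf{N}\,\frz{r}{y}
\mathsf{G}\big(p(x)\to\mathsf{N}p(y)\big),
\label{eq:shift}\\
\mathsf{G}\textstyle\bigwedge_{a,a',a''\in\Gamma}
\Big(a\wedge\mathsf{N}a'\wedge\mathsf{NN}a''\to
\mathsf{N}\,\frz{r}{x}\mathsf{G}\big(p(x)\to f(a,a',a'')\big)\Big).
\label{eq:rule}
\end{gather}
Say that position $i$ \emph{points to} position $j$ if the value of $r$ at $i$
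belongs to $p$ at $j$. Suppose that $\gamma$ holds at time $0$, and consider the
positions with timestamps in $[0,1]$. By \eqref{eq:row}, position $0$ points to
the next wall, say at position $n$, and the considered positions strictly between
$\ell$ and $n$ are blank. By \eqref{eq:shift} and induction, $i$ points to $i+n$
whenever $i+n$ is a considered position. By \eqref{eq:rule}, the considered
positions thus spell a prefix of the $n$-run. This prefix contains a halting
symbol.

Conversely, take an $n$-run with a halting symbol. Let $r$ have the value $i$ at
position $i$. Let $p$ be $\{i-n\}$ at the positions $i\geq n$ and empty before,
and let $e$ hold only at position $\ell$. Choose unbounded timestamps that extend
the given ones, with consecutive distances at most $1$, such that position $n$
and a halting symbol occur before time $1$. This completion satisfies $\gamma$.
\end{proof}

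The formula $\al\beta$ has no variables and so satisfies (C2). The formula
$\gamma$ has no unbounded connective and so satisfies (C1). This completes the
proof of Theorem~\ref{thm:main}.

\section{Related Work}
\label{sec:related}

\subsubsection*{Out-of-order Streams}

The model, the logic, and both notions of completeness are those of Basin et
al.~\cite{BKZ}. The tool POL\'IMON~\cite{Polimon} implements their approach with
algorithmic improvements and the same three-valued semantics.
TimelyMon~\cite{Timely} monitors metric first-order formulas over out-of-order
events in parallel. The monitor of~\cite{BKZ} applies to all of \MTLd{}. On tame
formulas, our monitors report each of its verdicts at least as early, and
Theorem~\ref{thm:undec} shows that our guarantee cannot be extended to the whole
logic.

\subsubsection*{Exact Verdicts}

Complete monitors for ordered streams go back to Bauer, Leucker, and
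Schallhart~\cite{BLS}. The difference between a compositional three-valued
evaluation and quantification over all completions is familiar from generalized
model checking~\cite{BG}. Grosen et al.~\cite{GKLZ} give a zone-based complete
monitor for MITL with uncertain timestamps. Closest to our work is that of
Cimatti et al.~\cite{CGLTZ}. Their observations can express periods with
arbitrarily many unknown events, and they also support assumptions on the system,
which we do not. The decidability of exact verdicts for future-time MITL with
gaps is therefore not new. What we add are the time bounds and their optimality,
updates anywhere in the trace with verdicts at all time points, punctual
constraints, and data values.

\subsubsection*{Decidable Real-time Logics}

MITL is due to Alur, Feder, and Henzinger~\cite{AFH}. Our outlines use their
insight that a nonpunctual constraint needs only boundedly many witnesses per
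time unit. The orbits in Lemma~\ref{lem:poly} are the regions of Alur and
Dill~\cite{AD}, refined by the observed offsets. Condition (C1) is modeled on the
bounded and flat fragments of Bouyer et al.~\cite{BMOW}, and folding is the
stacking construction of Ouaknine et al.~\cite{ORW}. These works study
satisfiability and model checking. They do not consider an input that is refined
incrementally.

\subsubsection*{Dynamic Words}

Niewerth and Segoufin~\cite{NS} enumerate the answers to monadic second-order
queries on words under updates. Amarilli, Labb\'e, and Paperman~\cite{ALP} study
regular membership when the letters of an untimed word of known length arrive out
of order. There, the answer is due only after the last letter. Grez et
al.~\cite{Grez} study the time per event for monitoring timed automata on ordered
streams.

\section{Conclusion}
\label{sec:concl}

Earliest verdicts over out-of-order streams can be computed in optimal
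logarithmic time for shallow formulas and in polynomial time for tame ones.
Neither condition in the definition of tameness can be dropped. The
classification concerns syntactic fragments, so individual formulas may be easier
than their fragment. We have determined the exponent for tame formulas only up to
a constant factor, and we leave open whether formulas that are shallow except for
one outermost freeze quantifier admit polylogarithmic time. Practical use will
also require smaller automata and a way to discard parts of the stream that can
no longer matter.

\begin{thebibliography}{99}
\small
\bibitem{AD} R.~Alur and D.~L. Dill. A theory of timed automata.
\emph{Theoret. Comput. Sci.} 126(2), 1994.

\bibitem{AFH} R.~Alur, T.~Feder, and T.~A. Henzinger. The benefits of relaxing
punctuality. \emph{J. ACM} 43(1), 1996.

\bibitem{AH} R.~Alur and T.~A. Henzinger. Real-time logics: Complexity and
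expressiveness. \emph{Inform. and Comput.} 104(1), 1993.

\bibitem{ALP} A.~Amarilli, S.~Labb\'e, and C.~Paperman. Out-of-order membership
in regular languages. \emph{ICALP}, 2026. arXiv:2602.13100.

\bibitem{BKZ} D.~Basin, F.~Klaedtke, and E.~Z\u{a}linescu. Runtime verification
over out-of-order streams. \emph{ACM Trans. Comput. Log.} 21(1), Article~5, 2019.
arXiv:1909.11593.

\bibitem{BLS} A.~Bauer, M.~Leucker, and C.~Schallhart. Runtime verification for
LTL and TLTL. \emph{ACM Trans. Softw. Eng. Methodol.} 20(4), 2011.

\bibitem{BMOW} P.~Bouyer, N.~Markey, J.~Ouaknine, and J.~Worrell. On
expressiveness and complexity in real-time model checking. \emph{ICALP}, 2008.

\bibitem{BG} G.~Bruns and P.~Godefroid. Generalized model checking: Reasoning
about partial state spaces. \emph{CONCUR}, 2000.

\bibitem{CGLTZ} A.~Cimatti, T.~M. Grosen, K.~G. Larsen, S.~Tonetta, and
M.~Zimmermann. Exploiting assumptions for effective monitoring of real-time
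properties under partial observability. arXiv:2409.05456.

\bibitem{DLN} S.~Demri, R.~Lazi\'c, and D.~Nowak. On the freeze quantifier in
Constraint LTL: Decidability and complexity. \emph{Inform. and Comput.} 205(1),
2007.

\bibitem{DL} D.~P. Dobkin and R.~J. Lipton. On the complexity of computations
under varying sets of primitives. \emph{J. Comput. System Sci.} 18(1), 1979.

\bibitem{Grez} A.~Grez, F.~Mazowiecki, M.~Pilipczuk, G.~Puppis, and C.~Riveros.
The monitoring problem for timed automata. arXiv:2002.07049.

\bibitem{GKLZ} T.~M. Grosen, S.~Kauffman, K.~G. Larsen, and M.~Zimmermann.
Efficient monitoring of timed properties. arXiv:2206.14590.

\bibitem{IP} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT.
\emph{J. Comput. System Sci.} 62(2), 2001.

\bibitem{Polimon} F.~Klaedtke. POL\'IMON: Checking temporal properties over
out-of-order streams at runtime. arXiv:2404.15723.

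\bibitem{Laeuchli} H.~L\"auchli. A decision procedure for the weak second order
theory of linear order. In \emph{Contributions to Mathematical Logic},
North-Holland, 1968.

\bibitem{LPZ} O.~Lichtenstein, A.~Pnueli, and L.~Zuck. The glory of the past.
\emph{Logics of Programs}, 1985.

\bibitem{NS} M.~Niewerth and L.~Segoufin. Enumeration of MSO queries on strings
with constant delay and logarithmic updates. \emph{PODS}, 2018.

\bibitem{ORW} J.~Ouaknine, A.~Rabinovich, and J.~Worrell. Time-bounded
verification. \emph{CONCUR}, 2009.

\bibitem{Timely} L.~Reese, R.~C.~G. Silva, and D.~Traytel. TimelyMon: A streaming
parallel first-order monitor. \emph{RV}, 2024.

\bibitem{VW} M.~Y. Vardi and P.~Wolper. Reasoning about infinite computations.
\emph{Inform. and Comput.} 115(1), 1994.

\bibitem{Williams} R.~Williams. A new algorithm for optimal 2-constraint
satisfaction and its implications. \emph{Theoret. Comput. Sci.} 348(2--3), 2005.
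\end{thebibliography}

\end{document}
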